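\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ab}{\mathrm{ab}}

\begin{document}
\title{Hilbert irreducibility on del Pezzo surfaces of degree one}
\author{Claude}
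\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any del Pezzo surface of degree one over a field $k$ of
characteristic zero. We prove that for every $n\geq2$, the symmetric power
$\Sym^nX$ is dominated by a projective space over $k$ through a map with
geometrically irreducible generic fiber. Over a number field $k$, Hilbert's
irreducibility theorem therefore holds for the points of $X$ of each degree
$n\geq2$. We deduce that $X$ has the Hilbert property over the compositum of the
quadratic extensions of $k$, and over the maximal abelian extension $k^{\ab}$.
It follows that every geometrically rational surface over $k$ with a point over
$k^{\ab}$ has the Hilbert property over $k^{\ab}$.
\end{abstract}

\maketitle

\section{Introduction}

A smooth, projective, geometrically integral surface $X$ over a field $k$ is a
del Pezzo surface if $-K_X$ is ample, and its degree is $d=K_X^2$. Over a number
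field, one expects that such a surface has many rational points as soon as it
has one. A strong form of this expectation is the Hilbert property. For a
geometrically integral variety $V$ over a field $K$ of characteristic zero, a
subset of $V(K)$ is \emph{thin} if, outside a proper closed subset, it is covered
by finitely many sets $\pi_i(Y_i(K))$, where each $Y_i$ is geometrically integral
and $\pi_i\colon Y_i\to V$ is dominant and generically finite of degree at least
two. We say that $V$ has the \emph{Hilbert property} over $K$ if $V(K)$ is not
thin (\cite{Ser}, Chapter 3). The field $K$ is \emph{Hilbertian} if $\PP^1$ has
this property, and Hilbert's irreducibility theorem says that number fields are
Hilbertian.

For $d\geq3$, a del Pezzo surface with a rational point is unirational
(\cite{Man}, \cite{Kol}). For $d=2$ and characteristic zero, the same holds if
the point lies outside the ramification curve of the anticanonical map
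(\cite{Man}, \cite{STVA}, \cite{Gao}), and also for all but finitely many points
on that curve (\cite{Shr}). Demeio, Streeter and Winter proved the Hilbert
property in degree two, given a sufficiently general rational point
(\cite{DSW}). We borrow their term \emph{Hilbert-unirational} for a variety that
admits a dominant rational map from a projective space with geometrically
integral generic fiber. Over a Hilbertian field, such a variety has the Hilbert
property.

Much less is known for $d=1$, although the base point of $|-K_X|$ is always
rational. In characteristic zero, the surfaces of Picard rank at least two are
unirational (\cite{KM}), and the first unirational examples of rank one were
given in \cite{CLOP}. Zariski density of the rational points has been proved
under hypotheses such as the existence of a suitable second point, or of a nodal
anticanonical curve over $k$ (\cite{SL}, \cite{DW}). Some of these hypotheses
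exclude points that lie on many exceptional curves, and such points are the
subject of the work \cite{vLW} of van Luijk and Winter. In this article we prove
two theorems that need no hypothesis on the surface.

\begin{theorem}\label{thm1}
Let $X$ be a del Pezzo surface of degree one over a field $k$ of characteristic
zero. For every $n\geq2$, the variety $\Sym^nX$ is Hilbert-unirational over $k$.
In particular, it has the Hilbert property if $k$ is Hilbertian.
\end{theorem}

Write $k^{(2)}$ for the compositum of all quadratic extensions of $k$, and
$k^{\ab}$ for the maximal abelian extension of $k$.

\begin{theorem}\label{thm2}
Let $X$ be a del Pezzo surface of degree one over a Hilbertian field $k$ of
characteristic zero. Then $X$ has the Hilbert property over every field $\Omega$
with $k^{(2)}\subseteq\Omega\subseteq k^{\ab}$. In fact, the points of degree two
over $k$ form a subset of $X(\Omega)$ that is not thin.
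\end{theorem}

The other minimal rational surfaces are covered by known results, so we obtain
the following.

\begin{corollary}\label{cor}
A smooth, projective, geometrically rational surface over a number field $k$ has
the Hilbert property over $k^{\ab}$ if and only if it has a point over $k^{\ab}$.
\end{corollary}

We do not settle the case $n=1$ of Theorem \ref{thm1}: it remains open whether
$X$ is always unirational, and even whether $X(k)$ is always dense for a number
field $k$. Note also that Theorem \ref{thm2} does not follow from the fact that
$X$ is a double cover of a cone. The quadratic points above the rational points
of the cone are dense, but they form a thin set (Example \ref{ex1}).

The proof of Theorem \ref{thm1} uses two families of curves on $X$: the elliptic
curves in $|-K_X|$ and the curves of genus two in $|-2K_X|$. On $\Sym^3X$ they
give an abelian fibration and a conic bundle. Using these in turn, we enlarge a
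unirational threefold until it fills $\Sym^3X$. We then choose a parametrization
whose generic fiber has as few components as possible, and use multiplication
maps and a computation of fundamental groups to show that it has only one.

Several of the underlying ideas have precedents. Abelian fibrations on symmetric
powers were used by Hassett and Tschinkel \cite{HT}, and non-torsion
multisections by Bogomolov and Tschinkel \cite{BT}. The behavior of covers under
multiplication maps is central in Zannier's paper \cite{Zan}. The use of two
fibrations together with simple connectedness to prove the Hilbert property is
due to Corvaja and Zannier \cite{CZ}; see also \cite{DSW}. Colliot-Th\'el\`ene
\cite{CT} used linear systems on curves to compare effective zero-cycles of
different degrees on del Pezzo surfaces.

Section \ref{sec2} contains the notation and a criterion for
Hilbert-unirationality. In Section \ref{sec3} we parametrize $\Sym^3X$. Theorems
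\ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}, and
we end with examples in Section \ref{sec6}.

\section{Fibrations on symmetric powers}\label{sec2}

In this section we describe the fibrations that we use, and we prove the
criterion to which they will be applied (Proposition \ref{criterion}).

Hilbert-unirationality is preserved by extension of the ground field, and $X$ is
defined over a finitely generated field. In Sections \ref{sec2}--\ref{sec4} we
may therefore assume $k\subseteq\CC$, and we verify geometric statements over
$\CC$.

The surface $X$ is a smooth sextic in $\PP(1,1,2,3)$. With $t$ an affine
coordinate on $\PP^1$, it has an equation
\[
y^2=F(t,x)=x^3+f(t)x+g(t),\qquad \deg f\leq4,\quad\deg g\leq6.
\]
The curve $F=0$ on the cone $\PP(1,1,2)$ is smooth and geometrically
irreducible. Set $H=-K_X$, and let $O$ be the base point of $|H|$. Blowing up $O$
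gives an elliptic surface $t\colon\cE\to\PP^1$ whose zero section lies above $O$.
All its fibers are reduced and geometrically irreducible. We write $[m]$ for
fiberwise multiplication by $m$, on $\cE$ as well as on its powers and symmetric
powers.

\begin{remark}\label{jinv}
If the $j$-invariant of $\cE$ is not constant, then it has a pole, so $\cE$ has a
nodal fiber over $\CC$. If it is constant, then all singular fibers are
cuspidal. At a cuspidal fiber $f$ vanishes and $g$ has a simple zero, so $j=0$.
In this case $f=0$, and $g$ is squarefree of degree 5 or 6.
\end{remark}

The binary quadratic forms $q$, which we also view as polynomials in $t$ of
degree at most two, form an affine space $\AAA^3$. Let $C_q\in|2H|$ be the curve
$x=q(t)$. It does not contain $O$, and it is given by $y^2=F(t,q(t))$. By
Bertini's theorem, it is a smooth curve of genus two for $q$ in a dense open
subset $B_2\subset\AAA^3$. Let $\cC_2\to B_2$ be the resulting family. Points of
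$X\setminus\{O\}$ on at most three distinct fibers, one on each, impose
independent affine linear conditions on $q$. This gives two diagrams of dominant
rational maps
\begin{equation}\label{diag3}
\Sym^3\PP^1\ \dashleftarrow\ \Sym^3X\ \dashrightarrow\ \Pic^3(\cC_2/B_2),
\end{equation}
\begin{equation}\label{diag2}
B_2\ \longleftarrow\ \Pic^0(\cC_2/B_2)\ \dashrightarrow\ \Sym^2X.
\end{equation}
In (\ref{diag3}), the map on the left is induced by $t$. Its generic fiber is
birational to an abelian threefold, namely the Weil restriction of an elliptic
curve along a cubic extension. The map on the right sends three general points
to their divisor class on the unique $C_q$ containing them. Its generic fiber is
birational to a conic, the complete linear system of this class.

In (\ref{diag2}), the generic fiber on the left is an abelian surface. The map
on the right sends a general class $D$ on $C_q$ to the unique effective divisor
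in $|D+K_{C_q}|$. Its generic fiber is birational to the affine line of those
$q$ for which $C_q$ contains the generic pair of points.

\begin{definition}
Let $V$ be a geometrically integral variety. A \emph{cover} of $V$ is a
geometrically integral variety with a dominant, generically finite rational map
to $V$, up to birational equivalence over $V$. The \emph{cover associated to} a
dominant rational map $R\dashrightarrow V$ of geometrically integral varieties is
the one whose function field is the algebraic closure of $k(V)$ in $k(R)$. If it
has degree one, we say that the map \emph{has irreducible fibers}. A
\emph{parametrization} of $V$ is a dominant rational map from a $k$-rational
variety to $V$.
\end{definition}

Since the characteristic is zero, a map has irreducible fibers exactly when its
generic fiber is geometrically integral. Such maps are stable under composition
and dominant base change. The pullback of a cover along such a map is a cover of
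the same degree. Fiber products of rational maps are taken over the generic
point of the base. When we speak of the ramification of a cover over a smooth
variety, we mean that of the normalization; by purity, the branch locus is a
divisor.

\begin{proposition}\label{criterion}
Let $B\dashleftarrow A\overset{p}{\dashrightarrow}V$ be dominant rational maps of
geometrically integral varieties over $k$. Assume the following.
\begin{itemize}
\item[(i)] The generic fiber of $A\dashrightarrow B$ is birational to an abelian
variety $A_\eta$, and that of $p$ is birational to a Severi--Brauer variety.
\item[(ii)] Every cover of $V$ whose pullback to $A$ is unramified over $A_\eta$
has degree one.
\item[(iii)] The variety $A$ is unirational.
\end{itemize}
Then $A$ and $V$ are Hilbert-unirational.
\end{proposition}

\begin{proof}
For $m\geq1$, multiplication by $m$ on $A_\eta$ gives a rational self-map $[m]$
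of $A$. We first show that $\mu_m=p\circ[m]$ has irreducible fibers. If $V'$ is
the cover associated to $\mu_m$, then $[m]$ factors through the cover
$V'\times_VA$ of $A$. Since $[m]$ is \'etale on $A_\eta$, this cover is
unramified over $A_\eta$, and $V'$ has degree one by (ii).

Choose a parametrization $\varphi\colon R\dashrightarrow A$ for which the degree
$d$ of the cover $V'$ associated to $p\circ\varphi$ is minimal. The map $\varphi$
gives a $k(R)$-point on the Severi--Brauer variety in (i), so
$R'=R\times_VA$ is rational. The projection $\psi\colon R'\dashrightarrow A$ is
thus a parametrization. As $R\dashrightarrow V'$ has irreducible fibers, the
cover associated to $\psi$ is $A'=V'\times_VA$, of degree $d$.

Let $V_m$ be the cover associated to $\mu_m\circ\psi=p\circ([m]\circ\psi)$. By
minimality, it has degree at least $d$. Since $\mu_m$ has irreducible fibers,
$\mu_m^*V_m$ is a cover of $A$ of the same degree as $V_m$. The map $\psi$ factors
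through it, so its function field is contained in $k(A')$. Comparing degrees, we
find
\[
A'=\mu_m^*V_m=[m]^*(p^*V_m)\qquad\text{for all }m\geq1.
\]
Hence the branch divisor of $A'$ on $A_\eta$ is invariant under translation by
all geometric torsion points of $A_\eta$. These points are Zariski dense, so the
branch divisor is empty, and (ii) gives $d=1$. We conclude that $\psi$ and
$p\circ\psi$ have irreducible fibers.
\end{proof}

\section{A parametrization of the symmetric cube}\label{sec3}

Here we verify condition (iii) of Proposition \ref{criterion} for the diagram
(\ref{diag3}). We first find a rational curve on $\cE$ over a cubic algebra
(Lemma \ref{curve}), which gives a unirational threefold in $\Sym^3\cE$. We then
show that the tangent directions of the conics in (\ref{diag3}), pulled back by
the maps $[m]$, span the tangent space (Lemma \ref{span}). Proposition \ref{key1}
combines these facts.

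By a \emph{torsion curve} we mean the closure in $\cE_\CC$ of an irreducible
component of the kernel of $[m]$, for some $m\geq1$. These kernels are \'etale
over the locus of smooth fibers, so two distinct torsion curves never meet on a
smooth fiber.

The next lemma uses Fermat's method for making a quartic into a square. Related
constructions start from a point of order three in \cite{SL}, and from a
ramification point on a surface of degree two in \cite{Shr}.

\begin{lemma}\label{curve}
There are an \'etale $k$-algebra $L$ of degree three and an $L$-morphism
$\PP^1_L\to\cE_L$ such that each of the three resulting curves
$R_1,R_2,R_3\subset\cE_\CC$ dominates the base $\PP^1$ and is not a torsion curve.
\end{lemma}

\begin{proof}
Since $F$ is geometrically irreducible, none of the three branches $x=\phi(t)$ of
$F=0$ is a polynomial. We can therefore choose $t_0\in k$ such that $F(t_0,x)$ is
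separable and the third derivative of each branch is nonzero at $t_0$. After a
translation we have $t_0=0$. Set $L=k[x]/(F(0,x))$. We work over one field factor
of $L$, over which we have a branch
\[
\phi=\phi_0+\phi_1t+\phi_2t^2+\phi_3t^3+\cdots,\qquad \phi_3\neq0,\qquad
a:=\frac{\partial F}{\partial x}(0,\phi_0)\neq0.
\]
Let $s$ be a variable, and put $q_s=\phi_0+\phi_1t+(\phi_2+s^2/a)t^2$. Then
\[
F(t,q_s(t))=t^2\Phi(t),\qquad \Phi=s^2+c_1t+c_2t^2+c_3t^3+c_4t^4,
\]
where the $c_i$ are polynomials in $s$, and $c:=c_1(0)=-a\phi_3$ is nonzero. Set
\[
w_1=\frac{c_1}{2s},\qquad w_2=\frac{c_2-w_1^2}{2s},\qquad w(t)=s+w_1t+w_2t^2.
\]
We have $\Phi-w^2=(c_3-2w_1w_2)t^3+(c_4-w_2^2)t^4$. It follows that
\[
\tau=-\frac{c_3-2w_1w_2}{c_4-w_2^2},\qquad
(t,x,y)=\bigl(\tau,\;q_s(\tau),\;\tau\, w(\tau)\bigr)
\]
defines a map from the $s$-line to $\cE$. At $s=0$, the leading terms of $w_1$ and
$w_2$ are $c/(2s)$ and $-c^2/(8s^3)$. This gives
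\[
\tau=\frac{8s^2}{c}+O(s^3),\qquad w(\tau)=s+4s-8s+O(s^2)=-3s+O(s^2).
\]
So $t$ is not constant on the image, and $y$ is not identically zero. At $s=0$ the
image passes through the point $(0,\phi_0,0)$ of a smooth fiber. There it meets
the torsion curve $y=0$, from which it is distinct. Hence it is not a torsion
curve.
\end{proof}

\begin{lemma}\label{dense}
Every dense open subset of $\cE_\CC^3$ meets $[m]R_1\times[m]R_2\times[m]R_3$ for
all sufficiently large $m$.
\end{lemma}

\begin{proof}
The curve $R_i$ defines a point $\sigma$ of infinite order on the generic fiber
of $\cE$, over the field $\CC(R_i)$. Over this field the generic fiber is not a
constant elliptic curve. This is clear if $j$ is not constant. Otherwise we have
$f=0$, and it holds because the rational curve $R_i$ does not dominate the curve
$u^6=g(t)$, which has positive genus. The canonical height of $\sigma$ is
therefore positive (\cite{Sil}, Theorem III.4.3), so the degree of the function
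$x(m\sigma)$ on $R_i$ tends to infinity with $m$. The degree of $R_i\to[m]R_i$ is
at most that of $R_i\to\PP^1$. Hence $H\cdot[m]R_i$ tends to infinity.

Any proper closed subset of $X^3$ lies in the zero set of a nonzero element of
$H^0(X,bH)^{\otimes3}$ for some $b$. Once $H\cdot[m]R_i>b$ for all $i$, the
restriction of $H^0(X,bH)$ to each $[m]R_i$ is injective. This element then does
not vanish on the product of the three curves.
\end{proof}

Write $P_i=(t_i,x_i,y_i)$ for the components of a point of $\cE^3$. Let
$U\subset\cE^3$ be the dense open set where these coordinates are finite, the
$t_i$ are distinct, the three fibers are smooth, the $y_i$ are nonzero, and the
curve $C_q$ through the three points is smooth. With
$\Pi_i=\prod_{j\neq i}(t_i-t_j)$, define a rational vector field $\xi$ on $\cE^3$
by
\begin{equation}\label{xi}
\xi(t_i)=\frac{y_i}{\Pi_i},\qquad \xi(x_i)=q'(t_i)\,\frac{y_i}{\Pi_i}
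\qquad(i=1,2,3).
\end{equation}
It is tangent to $C_q^3$. The regular differentials on $C_q$ are spanned by $dt/y$
and $t\,dt/y$, and we have $\sum_i1/\Pi_i=\sum_it_i/\Pi_i=0$. By Abel's theorem,
$\xi$ therefore spans the tangent line to the fiber of
$\cE^3\dashrightarrow\Pic^3(\cC_2/B_2)$ at each point of $U$. This argument does
not use that the three fibers of $\cE$ are smooth. Over the smooth fibers $[m]$ is
\'etale, so we can form the rational vector field $\xi_m=[m]^*\xi$.

\begin{lemma}\label{span}
The vector fields $\xi_m$ for $m\geq1$ span the tangent space of $\cE^3$ at its
generic point.
\end{lemma}

\begin{proof}
We work over $\CC$. Let $\omega=\omega_1+\omega_2+\omega_3$ be a rational 1-form
that vanishes on every $\xi_m$, where $\omega_i$ is the part along the $i$-th
factor. We must show that $\omega=0$.

Consider the divisor on which $P_1$ lies on the zero section. It has local
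equation $z=x_1/y_1$, and $x_1$ and $y_1$ have poles of order 2 and 3 along it. The
coefficients of $q$ are linear in $x_1,x_2,x_3$. From (\ref{xi}) we see that
$\xi(t_1)$ has a pole of order exactly 3, while $\xi(t_i)$ and $\xi(x_i)$ for
$i=2,3$ have poles of order at most 2. Moreover,
\[
\xi(z)=\frac{1}{\Pi_1}\left(q'(t_1)-\frac{x_1}{2y_1^2}
\Bigl(\frac{\partial F}{\partial t}(t_1,x_1)
+q'(t_1)\frac{\partial F}{\partial x}(t_1,x_1)\Bigr)\right)
\]
has a pole of order at most 2. So on this divisor, $z^3\xi$ is a nonzero vector
field that moves $P_1$ along the zero section and fixes $P_2$ and $P_3$.

Let $\Theta$ be a torsion curve, killed by $m$, such that $\omega$ has no pole
along $\Theta\times\cE\times\cE$. This excludes only finitely many $\Theta$.
Pulling back the previous statement by $[m]$, we see from $\omega(\xi_m)=0$ that
$\omega_1$ vanishes on the tangent vectors of $\Theta$. Thus, for very general
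$(P_2,P_3)$, the form $\omega_1$ on $\cE$ restricts to zero on all but finitely
many torsion curves. The same holds for $\omega_2$ and $\omega_3$.

\smallskip
\emph{Assume that $j$ is not constant.} The theorem of Darboux and Jouanolou
\cite{Jou} says that a foliation on a smooth projective surface with infinitely
many invariant algebraic curves has a rational first integral. Its invariant
irreducible curves then have bounded degree. So if $\omega_1\neq0$, the torsion
curves have bounded degree over $\PP^1$. But the monodromy around a nodal fiber
has an orbit of length $m$ on the $m$-torsion, for every $m$. Hence $\omega_1=0$,
and likewise $\omega_2=\omega_3=0$.

\smallskip
\emph{Assume that $j$ is constant.} Then $f=0$ by Remark \ref{jinv}. Set
\[
\eta=\frac1y\Bigl(dx-\frac{g'}{3g}\,x\,dt\Bigr).
\]
Locally we can write $x=g^{1/3}\bar x$ and $y=g^{1/2}\bar y$ with
$\bar y^2=\bar x^3+1$, and then $\eta=g^{-1/6}\,d\bar x/\bar y$. This shows that
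$[m]^*\eta=m\eta$, and that $\eta$ restricts to zero on each torsion curve. Let
$\eta_i$ be the form $\eta$ on the $i$-th factor. Then $\omega_i\wedge\eta_i$
vanishes along infinitely many curves in that factor, so $\omega_i=a_i\eta_i$ for
a rational function $a_i$ on $\cE^3$. By (\ref{xi}) we have
\[
\eta_i(\xi)=\frac{(3gq'-g'q)(t_i)}{3g(t_i)\,\Pi_i},\qquad
m\,\eta_i(\xi_m)=\eta_i(\xi)\circ[m].
\]
Fix a very general point $P\in\cE^3$. Its multiples are Zariski dense in the
product of its three fibers. The equations $\omega(\xi_m)=0$ therefore imply
\[
\sum_{i=1}^3a_i(P)\,\frac{(3gq'-g'q)(t_i)}{3g(t_i)\,\Pi_i}=0
\qquad\text{for every }q\in\AAA^3.
\]
The linear map $q\mapsto3gq'-g'q$ is injective, because $g$ is not a cube. Its
image is a space of polynomials of dimension three, so evaluation at three
general points maps it isomorphically to $\CC^3$. Hence $a_i(P)=0$ for all $i$,
and $\omega=0$.
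\end{proof}

\begin{proposition}\label{key1}
The varieties $\Sym^3X$ and $\Pic^0(\cC_2/B_2)$ are unirational over $k$.
\end{proposition}

\begin{proof}
Lemma \ref{curve} gives $k$-morphisms
$\Res_{L/k}\PP^1_L\to\Res_{L/k}\cE_L\to\Sym^3\cE$, and the first of these
varieties is $k$-rational. Its image $W_0$ is therefore unirational. Over $\CC$,
it is the image of $R_1\times R_2\times R_3$.

Let $\mathcal W$ be the set of closed subvarieties of $\Sym^3\cE$ that are
unirational over $k$ and contain $[m]W_0$ for some $m\geq1$. Here and below we
take closures of images. Call a member of $\mathcal W$ \emph{maximal} if it has
the largest possible dimension. The map $[m]$ is finite over the locus of smooth
fibers, so if $W$ is maximal, then so is $[m]W$.

Suppose that $W$ is maximal and meets the image of $U$. We claim that $\xi$ is
tangent to each component of the preimage of $W$ in $U$. Indeed, a
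parametrization $R\dashrightarrow W$ gives a smooth curve $C_q$ over $k(R)$ with
an effective divisor $Z$ of degree three. The linear system $|Z|$ is a projective
line over $k(R)$, so it defines a rational map
$R\times\PP^1\dashrightarrow\Sym^3\cE$. The closure of its image is unirational
and contains $W$, so it equals $W$. Thus $W$ contains the linear system through its
general point, which proves the claim.

By Lemma \ref{span}, there are integers $m_1,\ldots,m_6$ and a dense open set
$U'\subset U$ such that $[m_j]U'\subset U$ for all $j$, and such that
$\xi_{m_1},\ldots,\xi_{m_6}$ are independent at every point of $U'$. Take a maximal
$W$. By Lemma \ref{dense}, after replacing $W$ by a suitable $[m]W$, a geometric
component $\widetilde W$ of its preimage in $\cE^3$ meets $U'$. The claim applies
to each $[m_j]W$. Since $[m_j]$ is \'etale on $U'$, it shows that $\xi_{m_j}$ is
tangent to $\widetilde W$ at a general point. Hence $\dim W=6$, and $\Sym^3X$ is
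unirational.

Finally, $\Sym^3X$ dominates $\Pic^3(\cC_2/B_2)$, which dominates
$\Pic^0(\cC_2/B_2)$ through the map $D\mapsto2D-3K_{C_q}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}

We now verify condition (ii) of Proposition \ref{criterion} for both diagrams
(Propositions \ref{key2} and \ref{key3}). This proves Theorem \ref{thm1} for
$n=2$ and $n=3$. The remaining cases are then deduced from these two by means of
Lemma \ref{sum}. Until the proof of the theorem itself, we work over $\CC$.

We use the following result of Nori (\cite{Nor}, Lemma 1.5). Let $Y\to T$ be a
morphism of smooth connected varieties with connected general fiber $Y_0$. If
every fiber contains a point where the morphism is smooth, then the sequence
\begin{equation}\label{nori}
\pi_1(Y_0)\longrightarrow\pi_1(Y)\longrightarrow\pi_1(T)\longrightarrow1
\end{equation}
is exact.

\begin{lemma}\label{simply}
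For a smooth curve $E\in|H|$, both $X\setminus E$ and the complement in $\cE$ of
the corresponding fiber are simply connected.
\end{lemma}

\begin{proof}
Since $X$ is simply connected, $\pi_1(X\setminus E)$ is normally generated by a
small loop around $E$. An exceptional curve $e$ meets $E$ transversally in one
point. The loop can be taken in $e\setminus E\cong\CC$, where it is contractible.
On $\cE$ we argue in the same way with the zero section.
\end{proof}

\begin{proposition}\label{key2}
Let $V'$ be a cover of $\Sym^2X$ whose pullback is unramified over the generic
fiber of $\Pic^0(\cC_2/B_2)\to B_2$. Then $V'$ has degree one.
\end{proposition}

\begin{proof}
Let $Y\subset(X\setminus\{O\})^2$ be the set of pairs of points on distinct
fibers. The first projection $Y\to X\setminus\{O\}$ is smooth and surjective, with
general fiber $X\setminus E$. By Lemma \ref{simply} and (\ref{nori}), the variety
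$Y$ is simply connected.

Let $Y'\to Y$ be the normalized pullback of $V'$, which may be disconnected. We
claim that it is \'etale. The triples $(q,P_1,P_2)\in\AAA^3\times Y$ with
$P_1,P_2\in C_q$ form a bundle of affine lines $\widetilde Y\to Y$. By assumption,
there is a dense open set $B'\subset B_2$ such that $V'$ pulls back to an \'etale
cover of $\Pic^0(\cC_2/B_2)$ over $B'$. The pullback of $Y'$ to $\widetilde Y$ is
then \'etale over $B'$ as well. So it suffices to show, for each prime divisor
$\Theta\subset Y$, that its preimage in $\widetilde Y$ dominates $\AAA^3$.

Each point of $Y$ gives a line in $\AAA^3$. The direction of this line is the
quadratic form vanishing at $t_1$ and $t_2$, and the line then determines $x_1$
and $x_2$. So only finitely many points of $Y$ give the same line, and $\Theta$
gives a three-dimensional family of lines. No surface in $\AAA^3$ contains such a
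family. This proves the claim.

It follows that $Y'\to Y$ is a trivial cover, so the function field of $V'$ embeds
in that of $X\times X$ over $\CC(\Sym^2X)$. Hence either $V'$ has degree one, or
$V'=X\times X$. In the second case, the pullback of $V'$ to the Jacobian of the
generic curve $C_q$ is birational to $C_q\times C_q$. This is ramified along the
diagonal, whose image in the Jacobian is a curve, contrary to the assumption.
\end{proof}

\begin{proposition}\label{key3}
Let $V'$ be a cover of $V=\Pic^3(\cC_2/B_2)$ whose pullback is unramified over the
generic fiber of $\Sym^3\cE\to\Sym^3\PP^1$. Then $V'$ has degree one.
\end{proposition}

\begin{proof}
We will use twice that a pullback of $V'$ is unramified along any divisor that
dominates $V$.

Let $T\subset(\PP^1)^3$ be the set of triples of distinct points, let $Y$ be its
preimage in $\cE^3$, and let $Y'\to Y$ be the normalized pullback of $V'$. The
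branch divisor of $Y'$ does not meet the generic fiber of $Y\to T$. All fibers of
$Y\to T$ are irreducible of dimension three, so any component of the branch
divisor is the preimage $Y_\Theta$ of a prime divisor $\Theta\subset T$. Choose the
coordinate $t$ so that the $t_i$ are finite at a general point of $\Theta$. At a
general point of $Y_\Theta$ the values $x_i$ are general, so the $y_i$ are nonzero
and $C_q$ is smooth. Now $Y_\Theta$ and $V$ both have dimension five, and
$Y_\Theta$ does not dominate $V$. So $\xi$ is tangent to $Y_\Theta$, and by
(\ref{xi}) the vector
\[
\bigl(y_1/\Pi_1,\;y_2/\Pi_2,\;y_3/\Pi_3\bigr)
\]
is tangent to $\Theta$. But $Y_\Theta$ is stable under changing the sign of any one
$y_i$, and the vectors obtained in this way span a space of dimension three. This
contradiction shows that $Y'\to Y$ is \'etale.

Next, let $E_1\times E_2\times E_3$ be the fiber of $Y$ above a general point
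$(t_1,t_2,t_3)$. Join $t_2$ to $t_3$ by a smooth embedded arc in $\PP^1$ that
avoids $t_1$ and the critical values of $\cE\to\PP^1$. Let $N\subset\cE$ be the
preimage of the complement of this arc. The fibration is topologically trivial
near the arc, so $N$ is homeomorphic to $\cE\setminus E_2$, which is simply
connected by Lemma \ref{simply}. For $P_2\in E_2$ and $P_3\in E_3$ we have
\[
E_1\times\{P_2\}\times\{P_3\}\subset N\times\{P_2\}\times\{P_3\}\subset Y.
\]
Hence $\pi_1(E_1)$ has trivial image in $\pi_1(Y)$, and so do $\pi_1(E_2)$ and
$\pi_1(E_3)$. The pullback of $V'$ to $\Sym^3\cE$ therefore splits over the
geometric generic fiber of $\Sym^3\cE\to\Sym^3\PP^1$. So it is also the pullback
of a cover $B'$ of $\Sym^3\PP^1=\PP^3$, of the same degree.

Since $Y'\to Y$ is \'etale, and $Y\to T$ has a smooth point in every fiber, $B'$ is
unramified outside the discriminant. To treat the discriminant, consider the
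model $\Sym^3(\cC_2/B_2)$ of $\Sym^3\cE$, and on it the divisor of cycles $2P+Q$.
This divisor dominates $V$, so the pullback of $V'$ is unramified along it. It also
dominates the discriminant, and $\Sym^3C_q\to\Sym^3\PP^1$ is \'etale at a general
cycle $2P+Q$. Hence $B'$ is unramified along the discriminant too. As $\PP^3$ is
simply connected, $B'$ and $V'$ have degree one.
\end{proof}

\begin{lemma}\label{sum}
Let $C$ be a smooth projective curve of genus $h$, and let $e>h$. Then the sum map
$C^e\to\Pic^eC$ has irreducible fibers.
\end{lemma}

\begin{proof}
Let $C^e\to Z\to\Pic^eC$ be the Stein factorization. The symmetric group $S_e$ acts
on $Z$. The quotient is $\Pic^eC$, because the fibers of $\Sym^eC\to\Pic^eC$ are
projective spaces. A transposition fixes a diagonal of $C^e$ pointwise. This
diagonal maps onto $\Pic^eC$, since $e-1\geq h$ implies that the differential of
$(P_2,\ldots,P_e)\mapsto2P_2+P_3+\cdots+P_e$ is surjective at a general point. So
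it also maps onto $Z$. Hence every transposition acts trivially on $Z$, and
$Z=\Pic^eC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Propositions \ref{key1}, \ref{key2} and \ref{key3}, we can apply Proposition
\ref{criterion} to the diagrams (\ref{diag3}) and (\ref{diag2}). So $\Sym^3X$ and
$\Sym^2X$ are Hilbert-unirational over $k$.

For $b\geq3$, let $\cC\to B$ be the family of smooth curves in the very ample
system $|bH|$. By adjunction and Riemann--Roch, their genus is
$h=\frac12b(b-1)+1$, and $\dim|bH|=\frac12b(b+1)=h+b-1$. The intervals
$[h,h+b-1]$ for $b\geq3$ cover all integers $n\geq4$; choose $b$ such that $n$ lies
in the interval. For $h\leq e\leq h+b-1$ we have dominant maps
\[
\Sym^eX\longleftarrow\Sym^e(\cC/B)\longrightarrow\Pic^e(\cC/B).
\]
The generic fiber on the left is open in a projective space. The generic fiber on
the right is a Severi--Brauer variety of dimension $e-h$. It suffices to show
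that $\Sym^n(\cC/B)$ is Hilbert-unirational.

Let $e>h$, and write $e=e_1+\cdots+e_r$ with all $e_i\in\{2,3\}$. The variety
\[
M=\Sym^{e_1}(\cC/B)\times_B\cdots\times_B\Sym^{e_r}(\cC/B)
\]
is birational to the product of $\prod_i\Sym^{e_i}X$ and a projective space, so it
is Hilbert-unirational. By Lemma \ref{sum}, the sum map $M\to\Pic^e(\cC/B)$ has
irreducible fibers. Thus $\Pic^e(\cC/B)$ is Hilbert-unirational. The sum map
factors through $\Sym^e(\cC/B)$, so the Severi--Brauer variety splits over $k(M)$.
Therefore
\[
M\times_{\Pic^e(\cC/B)}\Sym^e(\cC/B)
\]
is birational to $M\times\PP^{e-h}$. Its projection to $\Sym^e(\cC/B)$ has
irreducible fibers. Taking $e=n$ proves the theorem if $n>h$.

If $n=h$, take $e=h+b-2$. Then $e>h$ and $e+h=b^2$. The map $D\mapsto bH-D$ is an
isomorphism from $\Pic^e(\cC/B)$ to $\Pic^h(\cC/B)$, and the latter is birational to
$\Sym^h(\cC/B)$. So this variety is Hilbert-unirational as well.
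\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

The idea is to apply Theorem \ref{thm1} with $n=2$ to a cover whose group is a
wreath product. The fibers above the resulting quadratic points generate
extensions that are not normal, and hence not abelian.

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $Y_i\to X_\Omega$ be finitely many dominant, generically finite morphisms of
degree at least two, with $Y_i$ geometrically integral, and let
$Z\subset X_\Omega$ be a proper closed subset. We must find a point of degree two
over $k$ that lies outside $Z$ and does not lift to any $Y_i(\Omega)$.

These data are defined over a finite extension of $k$ in $\Omega$. Over a further
finite extension $K$, not necessarily in $\Omega$, there is a geometrically
integral Galois cover $Y$ of $X_K$, with group $G$, such that each $Y_i$ is
birational over $X_K$ to $Y/G_i$ for a proper subgroup $G_i\subset G$. Choose a
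dense open set $X_0\subset X$ over $k$ that avoids $Z$, and over which $Y$ is finite
\'etale and $Y_i=Y/G_i$ for all $i$.

The cover $Y\times Y$ of $\Sym^2X_K$ is geometrically integral and Galois, with
group
\[
\Gamma=(G\times G)\rtimes S_2.
\]
It is \'etale over the pairs of distinct points of $X_0$. By Theorem \ref{thm1},
there is a parametrization $\varphi\colon\PP^N\dashrightarrow\Sym^2X$ over $k$ with
irreducible fibers. The pullback of $Y\times Y$ along $\varphi$ is an integral
Galois cover of $\PP^N_K$ with group $\Gamma$. Every Hilbert set over $K$ contains a
Hilbert set over $k$ (\cite{FJ}, Corollary 12.2.3). So there is a point
$r\in\PP^N(k)$ such that $\varphi(r)$ is a pair of distinct points of $X_0$, and
such that the fiber of $Y\times Y$ above it is the spectrum of a field $K'$ with
$\Gal(K'/K)=\Gamma$.

In particular, $\varphi(r)$ consists of a point $P$ of degree two over $k$ and its
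conjugate. We have $P\in X(\Omega)$, since $k^{(2)}\subseteq\Omega$. The fiber of
$Y_i$ above $P$, taken over $K(P)$, is the spectrum of the fixed field of
$G_i\times G$ in $K'$. Suppose that $P$ lifts to $Y_i(\Omega)$. Then this fixed field
embeds over $K$ in the abelian extension $K\Omega$, so $G_i\times G$ is normal in
$\Gamma$. But its conjugate $G\times G_i$ is a different subgroup. This
contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $S$ be such a surface, with a point over $k^{\ab}$. Both the Hilbert property
and the existence of a point are birational invariants of smooth projective
varieties. By \cite{Isk}, we may therefore assume that $S$ is a del Pezzo surface,
or a conic bundle over a conic. The field $k^{\ab}$ is Hilbertian by Kuyk's
theorem (\cite{FJ}, Theorem 16.11.3). It contains all roots of unity, so its
Brauer group is trivial.

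If $S$ is a conic bundle, then over $k^{\ab}$ its base and all smooth fibers above
rational points are projective lines. A variety has the Hilbert property if it
maps dominantly to a base in such a way that the fibers above a non-thin set of
rational points have the Hilbert property (\cite{BFP}, Theorem 1.1). This settles
the case of conic bundles.

For degree one we apply Theorem \ref{thm2}. A surface of degree two is a double
cover of the plane, so its points over $k^{\ab}$ are dense. A surface of degree at
least three is unirational over $k^{\ab}$ (\cite{Man}, \cite{Kol}), and after
blowing up general points it becomes a surface of degree two with a dense set of
points. In both cases we obtain a surface of degree two over $k^{\ab}$ with a
rational point that lies neither on the ramification curve nor on four
exceptional curves. Over a Hilbertian field of characteristic zero, such a
surface has the Hilbert property (\cite{DSW}, Theorems 1.1 and 1.3).
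\end{proof}

\section{Examples}\label{sec6}

The first example shows that the obvious quadratic points do not suffice for
Theorem \ref{thm2}, and that the theorem does not extend to solvable extensions.
The second translates Theorem \ref{thm1} into a statement about elliptic curves.

\begin{example}\label{ex1}
For all $t,x\in k$, the point $\bigl(t,x,\sqrt{F(t,x)}\bigr)$ lies in $X(k^{(2)})$.
These points are Zariski dense. Over $k^{(2)}$, however, they all lift to the
double cover $u^2=t$ of $X$, and so do all other points on fibers above $k$-points
of the affine line. Hence they form a thin set. Over the maximal solvable
extension of $k$, every point at which $t$ is defined and finite lifts to this
cover. So $X$ does not have the Hilbert property over that field.
\end{example}

\begin{example}\label{ex2}
Let $X$ be given over $\QQ$ by $y^2=x^3+g(t)$, with $g$ squarefree of degree 5 or 6.
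This includes all diagonal surfaces $y^2=x^3+at^6+b$ with $ab\neq0$. The map
$\Sym^2X\dashrightarrow\Sym^2\PP^1=\PP^2$ has irreducible fibers, so the preimage
of a thin set is thin. By Theorem \ref{thm1}, there is a non-thin set of pairs
$(u,v)\in\QQ^2$ such that $t^2+ut+v$ is irreducible and, for a root $\theta$, the
curve $y^2=x^3+g(\theta)$ has an affine point over $\QQ(\theta)$.
\end{example}

\end{document}
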